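\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\TN}{\mathbb T_N^d}
\newcommand{\cP}{\mathscr P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}
\newcommand{\DC}{\mathcal{DC}_d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\brho}{\bar\rho}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
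\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A discrete McCann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By McCann's theorem, the internal energies that drive porous medium and fast diffusion equations are convex along Wasserstein geodesics. Erbar and Maas found that discretisation can destroy this property, already on a circle. We show that it can be retained exactly, in every dimension and for the whole McCann class. We equip the probability measures on discrete tori with non-local transportation metrics converging to the Wasserstein metric, and construct geodesically convex functionals that $\Gamma$-converge to any prescribed displacement convex internal energy. Their gradient flows are contractive lattice schemes that converge to the non-linear diffusion. The functionals are averages of $H^{-1}$ Moreau--Yosida approximations over many length scales. In dimension two and higher we also show that the usual on-site energies cannot serve this purpose.
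\end{abstract}

\maketitle

\section{Introduction}

Two results underlie the optimal transport approach to non-linear diffusion. McCann \cite{McC97} identified the internal energies that are convex along geodesics of the Wasserstein metric $W_2$. Otto \cite{O01} recognised the porous medium equation $\partial_t\rho=\Delta\rho^m$ as the gradient flow of one of them, the R\'enyi entropy. Together these results show that the equation contracts $W_2$ in dimension $d$ whenever $m\ge1-\frac1d$.

For linear diffusion both results have discrete versions. The heat flow of a reversible Markov chain is the gradient flow of the Boltzmann entropy for a non-local transportation metric \cite{CHLZ12,Ma11,Mie11}, and on lattices this entropy is geodesically convex \cite{EM12,Mie13}. Erbar and Maas \cite{EM14} carried Otto's gradient flow structure over to discrete porous medium equations, but discovered that McCann's theorem does not come with it. For $m=2$ on a discrete circle, the convexity constant tends to $-\infty$ as the mesh is refined, although the metrics converge to $W_2$. They asked whether convexity can hold in discrete examples with $m\neq1$.

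The positive results that we know of are one-dimensional or Lagrangian. Carrillo, J\"ungel and Santos \cite{CJS19} obtained convexity bounds for one-dimensional schemes, with a mobility proportional to the pressure instead of the density. Matthes, Rott and Schlichting \cite{MRS25} proved contractivity of a discrete quadratic porous medium equation on the line, in a diffusive transport metric. Lagrangian schemes preserve displacement convexity in one dimension \cite{MO14}, and in higher dimensions they can preserve the convexity of each implicit time step \cite{BCMO16,JMO17}.

In this paper we obtain exact geodesic convexity on a fixed grid, in every dimension, for approximations of every energy in McCann's class. The metrics are of the type used in \cite{EM14} and do not depend on the energy. The new element is the way in which the energy is discretised.

\subsection{The discrete setting}

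Let $\TN=(\Z/N\Z)^d$ with $N\ge3$, and let $\pi$ be the uniform probability measure. Let $\Delta$ be the generator of the random walk that jumps to each neighbour at rate $Q(x,y)=N^2$. We write $\cP(\TN)$ for the set of probability densities with respect to $\pi$. Its elements are identified with piecewise constant densities on $\T^d=\R^d/\Z^d$.

As in \cite{EM14}, a \emph{weight function} is a continuous, symmetric, concave function $\theta:[0,\infty)^2\to[0,\infty)$ that is non-decreasing in each variable, and smooth and positive on $(0,\infty)^2$. Put $\hat\rho(x,y)=\theta(\rho(x),\rho(y))$. The associated metric is
\begin{align}\label{eq:W}
 \cW(\rho_0,\rho_1)^2=\inf\ \frac12\int_0^1\sum_{x,y}\big(\psi_t(y)-\psi_t(x)\big)^2\hat\rho_t(x,y)Q(x,y)\pi(x)\dd t .
\end{align}
The infimum is over smooth curves in $\cP(\TN)$ from $\rho_0$ to $\rho_1$ and potentials $\psi_t$ with
\begin{align*}
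 \partial_t\rho_t+\nabla\cdot(\hat\rho_t\nabla\psi_t)=0,\qquad
 \nabla\cdot(\hat\rho\nabla\psi)(x):=\sum_y\big(\psi(y)-\psi(x)\big)\hat\rho(x,y)Q(x,y).
\end{align*}

We use a small perturbation of the logarithmic mean. For $\alpha\in\{\frac12,\frac13,\frac14,\dots\}$ define $h=h_\alpha\ge0$ by $h''(r)=(r+\alpha)^{\alpha-1}$ and $h(1)=h'(1)=0$, and set
\begin{align}\label{eq:weight}
 \vartheta_\alpha(r,s)=\frac{r-s}{h'(r)-h'(s)},\qquad \cH_\alpha(\rho)=\sum_xh(\rho(x))\pi(x).
\end{align}
Then $\vartheta_\alpha$ is a weight function (see \eqref{eq:monomials}), and we denote its metric by $\cW_{N,\alpha}$. The gradient flow of $\cH_\alpha$ for this metric is the heat equation. As $\alpha\to0$ one recovers the logarithmic mean and the Boltzmann entropy.

\subsection{Geodesically convex approximation of internal energies}

McCann's class $\DC$ consists of the continuous convex functions $f:[0,\infty)\to\R$ with $f(0)=0$ for which $\lambda\mapsto\lambda^df(\lambda^{-d})$ is convex. In terms of the pressure $\phi(r)=rf'_+(r)-f(r)$, this means that $r^{1/d-1}\phi(r)$ is non-decreasing. The main examples are $r\log r$ and $f_m(r)=r^m/(m-1)$, where $m\ge1-\frac1d$ and $m\notin\{0,1\}$. The internal energy of $\mu=\rho\dd x+\mu^\perp\in\cP(\T^d)$ is
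\begin{align*}
 \cF(\mu)=\int_{\T^d}f(\rho)\dd x+f'(\infty)\,\mu^\perp(\T^d).
\end{align*}
Its Wasserstein gradient flow is the equation $\partial_t\rho=\Delta\phi(\rho)$; see \cite{AGS08,DS08,O01}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$. There is a sequence $\alpha_N\to0$ such that the metrics $\cW_N=\cW_{N,\alpha_N}$ have the following properties.
\begin{enumerate}
\item As $N\to\infty$, $\sup_{\rho_0,\rho_1\in\cP(\TN)}|\cW_N(\rho_0,\rho_1)-W_2(\rho_0,\rho_1)|\to0$. In particular, the Gromov--Hausdorff limit of $(\cP(\TN),\cW_N)$ is $(\cP(\T^d),W_2)$.
\item For every $f\in\DC$ there are smooth functionals $\cE_N:\cP(\TN)\to\R$, of the form \eqref{eq:E} below, that are convex along all $\cW_N$-geodesics and $\Gamma$-converge to $\cF$.
\item The gradient flow $S^N_t$ of $\cE_N$ preserves $\cP(\TN)$ and satisfies
\begin{align*}
 \cW_N(S^N_t\rho_0,S^N_t\rho_1)\le\cW_N(\rho_0,\rho_1)\qquad\text{for all }\rho_0,\rho_1\in\cP(\TN),\ t\ge0 .
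\end{align*}
If $\rho^N\to\mu$ weakly, then $S^N_t\rho^N$ converges in $W_2$, locally uniformly in $t\geq0$, to the Wasserstein gradient flow of $\cF$ starting from $\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
The class $\DC$ cannot be enlarged. If (1) and (2) hold for a convex function $f$, then passing to the limit in geodesics between recovery sequences shows that $\cF$ is displacement convex. Dilating a small ball of constant density, with the remaining mass kept at a distance, then gives the convexity of $\lambda^df(\lambda^{-d})$. So McCann's condition characterises the internal energies that are limits of geodesically convex lattice functionals.
\end{remark}

\subsection{Multiscale entropy functionals}

Call $f\in\DC$ \emph{regular} if it is smooth with $f''>0$ on $[0,\infty)$ and $L:=\sup|f'|<\infty$. Regular functions are dense in $\DC$ (Lemma \ref{lem:dense}). For $\zeta$ of mean zero let $\|\zeta\|^2_{\sH^{-1}}=\langle\zeta,(-\Delta)^{-1}\zeta\rangle_\pi$. For $b:\TN\to[0,\infty)$ and $\tau>0$ consider the Moreau--Yosida approximation
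\begin{align}\label{eq:MY}
 \cF^\tau(b)=\min\Big\{\sum_xf(\sigma(x))\pi(x)+\frac1{2\tau}\|\sigma-b\|_{\sH^{-1}}^2\ :\ \sigma\ge0,\ \sum_x\sigma(x)=\sum_xb(x)\Big\}.
\end{align}
An \emph{$\eta$-cutoff} is a smooth function $\beta$ on $[0,\infty)$ such that
\begin{align*}
 \beta(r)=r\ \text{ on }[0,1/\eta],\qquad0\le\beta'\le1,\qquad|\beta''(r)|\le\frac\eta{1+r},
\end{align*}
and $\beta'$ has compact support. Such functions exist for every $\eta>0$ because $1/(1+r)$ is not integrable. Our functionals are
\begin{align}\label{eq:E}
 \cE(\rho)=\delta\,\cH_\alpha(\rho)+\cG_n(\rho),\qquad
 \cG_n(\rho)=\frac1n\sum_{j=1}^n\cF^{\tau_j}\big(\beta(\rho)\big),\qquad\tau_j=\frac{4^j}{N^2}.
\end{align}
The gradient flow of $\cE$ for $\cW_{N,\alpha}$ is the scheme
\begin{align}\label{eq:scheme}
 \partial_t\rho=\delta\Delta\rho+\nabla\cdot\big(\hat\rho\,\nabla(\beta'(\rho)U)\big),\qquad
 U=\frac1n\sum_{j=1}^nf'(\sigma_j),\qquad\sigma_j-\tau_j\Delta f'(\sigma_j)=\beta(\rho).
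\end{align}
Theorem \ref{thm:main} rests on the next result, in which no parameter depends on the mesh.

\begin{theorem}\label{thm:convex}
Let $f\in\DC$ be regular and let $\delta>0$. Let $\alpha\le\alpha_0(d,f,\delta)$, let $\beta$ be an $\eta$-cutoff with $\eta\le\eta_0(d,f,\delta,\alpha)$, and let $n\ge n_0(d,f,\delta,\alpha,\beta)$. Then, for every $N\ge3$, the functional $\cE$ is convex along all geodesics of $\cW=\cW_{N,\alpha}$. Equation \eqref{eq:scheme} generates a semigroup $S_t$ of $\cW$-contractions on $\cP(\TN)$, and
\begin{align}\label{eq:EVI}
 \tfrac12\cW(S_t\rho,\nu)^2-\tfrac12\cW(\rho,\nu)^2\le t\big(\cE(\nu)-\cE(S_t\rho)\big)\qquad\text{for all }\rho,\nu\in\cP(\TN),\ t\ge0 .
\end{align}
\end{theorem}

Regularising an internal energy at a single scale is a familiar device, for instance in blob methods \cite{CCP19} and in models with Brinkman's law \cite{DJK25}. In general it does not preserve displacement convexity. The reason for averaging is as follows. At lengths far above $\sqrt{\tau_j}$, the $j$-th term of $\cG_n$ behaves like the continuous energy, and McCann's condition applies. At lengths far below $\sqrt{\tau_j}$ it is almost affine, so it does not feel the lattice. Convexity is lost only near $\sqrt{\tau_j}$. These losses occur at different lengths for different $j$, and by orthogonality their sum is $o(n)$ times the Hessian of $\cH_\alpha$. After division by $n$ they are absorbed by $\delta\cH_\alpha$.

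\begin{remark}
The proof needs $n$ very large and gives no useful rate in Theorem \ref{thm:main}. It also uses the strict concavity of $r\mapsto\vartheta_\alpha(r,r)$. We do not know whether one can take $\alpha_N=0$.
\end{remark}

\subsection{Failure of convexity for on-site entropies}

The next result explains why we discretise the energy differently. It shows that for $d\ge2$ the phenomenon found in \cite{EM14} is not specific to $m=2$.

\begin{proposition}\label{prop:onsite}
Let $d\ge2$. Let $\theta$ be a weight function that is homogeneous of degree one, with $\partial_1\partial_2\theta(1,1)\ne0$. Let $f\in C^\infty(0,\infty)$ be such that $rf''(r)$ is not constant. Suppose that weight functions $\theta_N$ and functions $f_N$ converge to $\theta$ and $f$ in $C^2_{\rm loc}$ on $(0,\infty)^2$ and $(0,\infty)$. Then there is $c>0$ such that, for large $N$, the functional $\sum_xf_N(\rho(x))\pi(x)$ is not $(-cN^2)$-convex along geodesics of the metric with weight $\theta_N$.
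\end{proposition}

This applies to the weights $\vartheta_{\alpha_N}$. It also applies to $f_m$ and the weights $\theta_m(r,s)=\frac{m-1}m\frac{r^m-s^m}{r^{m-1}-s^{m-1}}$ of \cite{EM14} for all $m\in(0,2)\setminus\{1\}$, since $\partial_1\partial_2\theta_m(1,1)=(2-m)/6$.

\section{Preliminaries on non-local transportation metrics}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:convex} we use lattice units: the jump rates are $1$ and $\pi$ is replaced by the counting measure. This multiplies the metric and the functionals by constants, and turns $\tau_j$ into $4^j$. Functions on $\TN$ are viewed as periodic functions on $\Z^d$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(\TN)$. The letters $e,e'$ run over the $2d$ vectors $\pm e_i$. We write
\begin{align*}
 D_zF=F(\cdot+z)-F,\qquad\nabla_i=D_{e_i},\qquad\Delta=\sum_eD_e .
\end{align*}

\subsection{Geodesic equations}

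Given a weight function $\theta$, a positive density $\rho$ and a potential $\psi$, put
\begin{align*}
 v_e=D_e\psi,\qquad\theta_e=\theta\big(\rho,\rho(\cdot+e)\big),\qquad a_e=\partial_1\theta\big(\rho,\rho(\cdot+e)\big),\qquad w=\sum_ea_ev_e^2,
\end{align*}
and abbreviate $v_i=v_{e_i}$, $\theta_i=\theta_{e_i}$. On positive densities, $\cW$ comes from the Riemannian metric $\sum_i\langle\theta_i,v_i^2\rangle$, whose geodesic equations are \cite[Section 2]{EM14}
\begin{align}\label{eq:geod}
 \dot\rho=\xi:=-\sum_e\theta_ev_e=-\sum_i\nabla_i(\theta_iv_i)(\cdot-e_i),\qquad\dot\psi=-\tfrac12w .
\end{align}
Differentiating once more gives
\begin{align}\label{eq:Z}
 \ddot\rho=\sum_i\nabla_iZ_i(\cdot-e_i),\qquad Z_i=-\big(a_{e_i}\xi+(a_{-e_i}\xi)(\cdot+e_i)\big)v_i+\tfrac12\theta_i\nabla_iw .
\end{align}
For a smooth functional $\cE$, we denote by $\Hess\cE(\rho,\psi)$ its second derivative along \eqref{eq:geod}.

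From now on $\theta=\vartheta_\alpha$, except in Section \ref{sec:onsite}. This weight is smooth and positive on $(-\alpha,\infty)^2$. Hence the Riemannian metric extends smoothly to a neighbourhood of the closed simplex $\cP(\TN)$, and $\cW$ is the length distance for curves within the simplex. We put
\begin{align*}
 M(r)=\theta(r,r)=1/h''(r)=(r+\alpha)^{1-\alpha},
\end{align*}
and note that $0<M'\le\alpha^{-\alpha}\le2$ and $M''<0$ on $[0,\infty)$.

\subsection{The Hessian of $\cH_\alpha$}

In this subsection all constants depend only on $d$ and $\alpha$. Since $1/\alpha$ is an integer, $\theta(r,s)=\Theta(r+\alpha,s+\alpha)$ with
\begin{align}\label{eq:monomials}
 \Theta(r,s)=\alpha\frac{r-s}{r^\alpha-s^\alpha}=\alpha\sum_{j=0}^{1/\alpha-1}r^{j\alpha}s^{1-\alpha-j\alpha}.
\end{align}
Each monomial is concave and non-decreasing, and
\begin{align}\label{eq:size}
 \Theta(r,s)\asymp(r\vee s)^{1-\alpha},\qquad\partial_1\Theta(r,s)\asymp r^{\alpha-1}(r\vee s)^{1-2\alpha}\ \ge\ r^{-\alpha}.
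\end{align}
Let $r_x=\rho(x)+\alpha$, and let $r_x^*$ be the maximum of $r$ over $x$ and its neighbours. Define
\begin{align*}
 \omega_x=\max_e\big|\sqrt{r_{x+e}}-\sqrt{r_x}\big|,\qquad g_x=r_x^{1-\alpha}\sum_{e,e'}|D_{e'}v_e(x)|^2,\qquad E_x=\omega_x^2\,w(x)+g_x .
\end{align*}
The next lemma is a quantitative form of the argument for random walks with commuting steps in \cite{EM12}. See \cite{CJS19} for general concave weights in one dimension.

\begin{lemma}\label{lem:B}
Let $\cB(\rho,\psi)=\Hess\cH_\alpha(\rho,\psi)$. Then
\begin{align*}
 \sum_{i,e}\langle\theta_i,(D_ev_i)^2\rangle\le2\,\cB(\rho,\psi),\qquad\sum_xE_x\le C\,\cB(\rho,\psi).
\end{align*}
\end{lemma}

\begin{proof}
Along \eqref{eq:geod} the derivative of $\cH_\alpha$ is $-\langle\rho,\Delta\psi\rangle$. Therefore
\begin{align*}
 \cB=-\sum_i\langle\theta_iv_i,\Delta v_i\rangle+\tfrac12\langle\Delta\rho,w\rangle .
\end{align*}
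For $p,p'\in(0,\infty)^2$ let $R(p,p')=\Theta(p)+D\Theta(p)\cdot(p'-p)-\Theta(p')\ge0$. Let $R_{i,e}(x)$ be its value at $p=(r_x,r_{x+e_i})$ and $p'=(r_{x+e},r_{x+e+e_i})$. Then $\langle\Delta\rho,w\rangle=\sum_i\langle v_i^2,\Delta\theta_i+\sum_eR_{i,e}\rangle$. Since $\Delta(v^2)-2v\Delta v=\sum_e(D_ev)^2$, we obtain
\begin{align}\label{eq:bochner}
 2\cB=\sum_{i,e}\langle\theta_i,(D_ev_i)^2\rangle+\sum_{i,e}\langle R_{i,e},v_i^2\rangle .
\end{align}
This gives the first assertion. By \eqref{eq:size} and $v_{-e_i}=-v_i(\cdot-e_i)$, it also gives $\sum_xg_x\le C\cB$.

Let $p=(r,s)$ and $p'=(r',s')=(tr,t's)$. The remainder $R$ of a monomial $r^\kappa s^\lambda$ with $\kappa+\lambda=1-\alpha$ is $r^\kappa s^\lambda(\alpha+\kappa t+\lambda t'-t^\kappa t'^\lambda)$. If $\kappa\ge\alpha$, the arithmetic-geometric mean inequality yields
\begin{align*}
 \alpha+\kappa t+\lambda t'=\alpha(\sqrt t-1)^2+2\alpha\sqrt t+(\kappa-\alpha)t+\lambda t'\ge\alpha(\sqrt t-1)^2+t^\kappa t'^\lambda .
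\end{align*}
Summing over $j\geq1$ in \eqref{eq:monomials} gives $R(p,p')\ge\alpha\,\partial_1\Theta(p)(\sqrt{r'}-\sqrt r)^2$. The same bound holds in the second variable by symmetry. So the last sum in \eqref{eq:bochner} controls $\sum_x\omega_x^2w(x)$.
\end{proof}

Call a site $x$ \emph{tame} if $\frac14\le r_{x+e}/r_x\le4$ for all $e$, and \emph{rough} otherwise.

\begin{lemma}\label{lem:local}
Let $y=x+e_i$. Then:
\begin{enumerate}
\item $h''(\rho(x))\,\xi(x)^2\le CE_x$;
\item $|\nabla_ih'(\rho)(x)|\,|Z_i(x)|\le C(E_x+E_y)$;
\item if $x$ or $y$ is rough, then $|Z_i(x)|+\sum_e\big(v_e(x)^2+v_e(y)^2\big)\le C(E_x+E_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a rough site $\omega_x^2\ge r^*_x/16$, so $r_x^*w(x)\le16E_x$. If $x$ is tame and has a rough neighbour $y$, then by \eqref{eq:size}
\begin{align*}
 r_x^*w(x)\le Cr_x^{1-\alpha}\sum_ev_e(x)^2\le Cg_x+Cr_y^{1-\alpha}\sum_ev_e(y)^2\le Cg_x+Cr_yw(y).
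\end{align*}
Thus, for neighbours $x,y$ of which at least one is rough,
\begin{align}\label{eq:rough}
 r_x^*w(x)+r_y^*w(y)\le C(E_x+E_y).
\end{align}
At a tame site, smoothness and homogeneity of $\Theta$ give
\begin{align}\label{eq:tame}
 |\theta_e(x)-M(\rho(x))|\le Cr_x^{1/2-\alpha}\omega_x,\qquad|a_e(x)-\tfrac12M'(\rho(x))|\le Cr_x^{-1/2-\alpha}\omega_x .
\end{align}

(1) By \eqref{eq:size} we have $h''(\rho)\theta_e^2\le Cr^*a_e$, which settles the rough case. In the tame case write $\xi=M(\rho)\sum_iD_{-e_i}v_i-\sum_e(\theta_e-M(\rho))v_e$ and use \eqref{eq:tame}.

(2) By (1) and \eqref{eq:size},
\begin{align}\label{eq:first-part}
 |a_{e_i}\xi v_i|(x)\le C\sqrt{E_x}\,(r_x\vee r_y)^{1/2-\alpha}\sqrt{w(x)} .
\end{align}
Also $|\nabla_ih'(\rho)(x)|=|r_y-r_x|/\theta_i(x)\le C\omega_x(r_x\vee r_y)^{\alpha-1/2}$. The product of these two bounds is at most $CE_x$. The term of $Z_i$ that contains $\xi(y)$ is symmetric.

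It remains to bound $|r_y-r_x|\,|w(y)-w(x)|$. If $x$ or $y$ is rough we use \eqref{eq:rough}. If both are tame, \eqref{eq:tame} gives
\begin{align*}
 |w(y)-w(x)|\le Cr_x^{-1/2}\Big(\omega_xw(x)+\omega_yw(y)+\sqrt{g_x}\,\big(\sqrt{w(x)}+\sqrt{w(y)}\big)\Big),
\end{align*}
and we multiply by $|r_y-r_x|\le C\sqrt{r_x}\,(\omega_x\wedge\omega_y)$.

(3) As $r\ge\alpha$, we have $(r_x\vee r_y)^{-\alpha}\le2$, $\theta_e\le Cr^*$ and $v_e^2\le Cr^*w$. The claim now follows from \eqref{eq:rough} and \eqref{eq:first-part}.
\end{proof}

\section{Multiscale entropies and their gradient flows}\label{sec:multi}

\subsection{McCann's condition}

\begin{lemma}\label{lem:dense}
Regular functions are dense in $\DC$ for locally uniform convergence on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $f\in\DC$. Approximate the non-negative, non-decreasing function $r^{1/d-1}\phi(r)$ in $L^1_{\rm loc}(0,\infty)$ by smooth non-decreasing functions $q_k$ that vanish near $0$ and are constant near $\infty$. Set
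\begin{align*}
 \phi_k(r)=r^{1-1/d}q_k(r)+\frac{r^2}{k(1+r)^{1+1/d}},\qquad f^{(k)}(r)=rf(1)+r\int_1^r\frac{\phi_k(s)}{s^2}\dd s .
\end{align*}
The function $f^{(k)}$ has pressure $\phi_k$, and $r^{1/d-1}\phi_k(r)$ is increasing. Its second derivative $\phi_k'(r)/r$ is smooth, positive and integrable on $[0,\infty)$, so $f^{(k)}$ is regular. Since $(f/r)'=\phi/r^2$ almost everywhere, $f^{(k)}\to f$ pointwise on $[0,\infty)$. The functions are convex and $f$ is continuous, so the convergence is locally uniform.
\end{proof}

For a regular $f$ and an $\eta$-cutoff $\beta$ we define
\begin{align*}
 \gamma(r)=f''(\beta(r))\beta'(r)^2,\qquad H(r)=\int_0^r\gamma MM'\dd s\ \geq\ 0 .
\end{align*}
The following is an approximate form of the generalised McCann condition of Carrillo, Lisini, Savar\'e and Slep\v cev \cite{CLSS10} for the mobility $M$.

\begin{lemma}\label{lem:mccann}
Let $f$ be regular and $\eps>0$. There is $c=c(d,f,\eps)>0$ such that, whenever $\alpha,\eta\le c$,
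\begin{align*}
 \big(1-\tfrac1d\big)H\le\gamma M^2+\eps M\qquad\text{on }[0,\infty).
\end{align*}
\end{lemma}

\begin{proof}
We have $\gamma\le(f'\circ\beta)'$ and $H(r)\le2\int_0^r\gamma M\dd s$. Let $0<r_0<r_1$ and $r_1+1<r_2\le1/\eta$. Then
\begin{align*}
 \frac HM\le2\big(f'(r_0)-f'(0)\big)\ \text{ on }[0,r_0],\qquad
 \frac HM\le2\big(f'(\infty)-f'(r_1)\big)+4L\sqrt{\frac{r_1+1}{r_2}}\ \text{ on }[r_2,\infty).
\end{align*}
Choose $r_0,r_1,r_2$, depending only on $f$ and $\eps$, so that both bounds are at most $\eps$. On $[r_0,r_2]$ we have $M\ge r_0\wedge1$. On this interval, $\gamma M^2-(1-\frac1d)H$ converges uniformly to $r\phi'-(1-\frac1d)\phi\ge0$ as $\alpha\to0$.
\end{proof}

\subsection{The Moreau--Yosida approximation}

Fix a regular $f$, a parameter $\alpha$ and an $\eta$-cutoff $\beta$. Since $M(r)\le1+r$, we have
\begin{align}\label{eq:beta}
 |\beta''|\le\eta\,h'' .
\end{align}
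Choose $B\ge1$ with $\beta'=0$ on $[B,\infty)$, so that $0\le\beta\le B$. Choose $0<c_0\le1\le c_1$ with $c_0\le f''\le c_1$ on $[0,B]$. From here to the end of Section \ref{sec:conseq}, constants $C$ may depend on $d,f,\alpha,\beta$, but never on $N$, $n$, the density, or the length scale $\ell\ge1$. Constants that depend only on $d$ and $\alpha$ are written $C_\alpha$.

For $c\in[c_0,c_1]$ the resolvent $T_c=(1-c\ell^2\Delta)^{-1}$ satisfies
\begin{align*}
 T_cF(x)=\sum_{z\in\Z^d}G_c(z)F(x+z),\qquad\ell\nabla_iT_cF(x)=\sum_{z\in\Z^d}K_{c,i}(z)F(x+z).
\end{align*}
Here $G_c=c^{-1}\int_0^\infty e^{-t/c}p_{\ell^2t}\dd t$, where $p_s$ is the heat kernel on $\Z^d$, and $K_{c,i}=\ell D_{-e_i}G_c$. In particular
\begin{align}\label{eq:moment}
 \sum_zK_{c,i}(z)\,z_k=\ell\,\mathbf 1_{\{i=k\}} .
\end{align}
For $k\in\{0,2\}$ we have the standard bounds
\begin{align*}
 \sum_z|z|^kp_s(z)\le Cs^{k/2},\qquad\sum_z|z|^k|D_ep_s(z)|\le Cs^{-1/2}(1+s)^{k/2}.
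\end{align*}
(The second reduces to $d=1$, where $p_s$ is unimodal and $p_s(z-1)-p_s(z+1)=zp_s(z)/s$.) Hence all $G_c$ and $|K_{c,i}|$ are dominated by the single kernel $\chi_\ell=c_0^{-1}\int_0^\infty e^{-t/c_1}\big(p_{\ell^2t}+\ell\sum_e|D_ep_{\ell^2t}|\big)\dd t$, and
\begin{align}\label{eq:kernel}
 \sum_z\chi_\ell(z)\big(1+|z|/\ell\big)^2\le C .
\end{align}
The convolution $\chi_\ell*\chi_\ell$ satisfies \eqref{eq:kernel} as well.

\begin{lemma}\label{lem:MY}
Let $\tau=\ell^2$ and $0\le b\le B$. Let $\sigma$ be the minimiser in \eqref{eq:MY} and put $V=f'(\sigma)$.
\begin{enumerate}
\item We have $\sigma-\ell^2\Delta V=b$ and $0\le\sigma\le B$. The functional $\cF^\tau$ is smooth, its differential at $b$ is $V$, and for all functions $\zeta$ and $W$,
\begin{align*}
 D^2\cF^\tau(b)[\zeta,\zeta]\ge2\langle W,\zeta\rangle-\big\langle W,W/f''(\sigma)\big\rangle-\ell^2\|\nabla W\|^2 .
\end{align*}
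\item For $r\in[0,B]$ we have $|\sigma(x)-r|\le C\sum_z\chi_\ell(z)|b(x+z)-r|$.
\item With $c=f''(b(x))$,
\begin{align*}
 \Big|\ell\nabla_iV(x)-c\sum_zK_{c,i}(z)D_zb(x)\Big|\le C\sum_z(\chi_\ell*\chi_\ell)(z)\,|D_zb(x)|^2 .
\end{align*}
In particular $|\nabla_iV|\le C/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $f|_{[0,B]}$ to a smooth, uniformly convex function on $\R$ and drop the constraint $\sigma\ge0$. The minimiser is then characterised by $\sigma-\ell^2\Delta f'(\sigma)=b$. The maximum principle gives $\min b\le\sigma\le\max b$, so by convexity $\sigma$ also solves the original problem. It depends smoothly on $b$ by the implicit function theorem.

For the extended problem, $\cF^\tau(b)=\min_F\big\{\sum_xf(b+\ell^2\Delta F)+\frac{\ell^2}2\|\nabla F\|^2\big\}$, whose differential is $f'(\sigma)=V$. Differentiating the equation gives $D^2\cF^\tau(b)=(1/f''(\sigma)-\ell^2\Delta)^{-1}$. This implies the inequality.

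(2) Let $F=|V-f'(r)|$, so that $c_0|\sigma-r|\le F\le c_1|\sigma-r|$. Subtract $r$ from both sides of the equation and multiply by the sign of $\sigma-r$. Kato's inequality gives $F-c_1\ell^2\Delta F\le c_1|b-r|$, and hence $F\le c_1T_{c_1}|b-r|$.

(3) Let $r=b(x)$. Taylor's formula gives $(1-c\ell^2\Delta)(V-f'(r))=c(b-r)+O(|\sigma-r|^2)$. Apply $\ell\nabla_iT_c$ and evaluate at $x$. The remainder is bounded by (2) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The gradient flow}

By Lemma \ref{lem:MY}, $\cE$ extends smoothly to a neighbourhood of $\cP(\TN)$, and its differential is $\delta h'(\rho)+\beta'(\rho)U$. So its gradient flow is \eqref{eq:scheme}. The weight does not vanish at zero density, and therefore non-negativity needs a proof.

\begin{proposition}\label{prop:positive}
If $\eta L\le\delta/2$ and $n\ge C/\delta$, then \eqref{eq:scheme} leaves $\cP(\TN)$ invariant.
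\end{proposition}

\begin{proof}
The vector field is smooth and conserves mass. It therefore suffices to show that $\partial_t\rho(x)\ge0$ whenever $\rho\in\cP(\TN)$ and $\rho(x)=0$. At such a site, with sums over the neighbours $y$ of $x$,
\begin{align*}
 \partial_t\rho(x)={}&\delta\sum_y\rho(y)+\sum_y\theta(0,\rho(y))\big(\beta'(\rho(y))-1\big)U(y)\\
 &+\sum_y\big(\theta(0,\rho(y))-M(0)\big)\big(U(y)-U(x)\big)+M(0)\Delta U(x).
\end{align*}
By \eqref{eq:beta}, $\theta(0,r)|\beta'(r)-1|\le\eta r$. By concavity, $0\le\theta(0,r)-M(0)\le r$. We also have $|U|\le L$, and $|\nabla U|\le\frac Cn\sum_j2^{-j}\le\frac Cn$ by Lemma \ref{lem:MY}(3). So the first three terms add up to at least $(\delta-\eta L-C/n)\sum_y\rho(y)\ge0$. Finally $\Delta f'(\sigma_j)(x)=4^{-j}\sigma_j(x)\ge0$, whence $\Delta U(x)\ge0$.
\end{proof}

\section{Geodesic convexity of entropy functionals}\label{sec:convex}

The main estimate of the paper is the following.

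\begin{proposition}\label{prop:hessian}
Suppose that $(1-\frac1d)H\le\gamma M^2+\eps M$ on $[0,\infty)$. Then
\begin{align*}
 \liminf_{n\to\infty}\ \inf\big\{\Hess\cG_n(\rho,\psi)\ :\ N\ge3,\ \rho>0,\ \cB(\rho,\psi)=1\big\}\ \ge\ -2d\eps-C_\alpha\eta L .
\end{align*}
\end{proposition}

For the proof we fix an arbitrary sequence $(N_n,\rho_n,\psi_n)$ with $\cB(\rho_n,\psi_n)=1$, and suppress the index $n$.

\subsection{Calculus on most scales}

Let $\ell$ run over $2,4,\dots,2^n$. For a family $F=(F_\ell)$ of functions on $\TN$ we write
\begin{align*}
 [F]=\frac1n\sum_\ell\sum_xF_\ell(x).
\end{align*}
We write $F\approx F'$ if $[|F-F'|^2]\to0$ as $n\to\infty$. For example, $\|F_\ell\|\le C/\ell$ implies $F\approx0$. A \emph{shift} is a family $z=(z_\ell)$ in $\Z^d$, possibly depending on $n$, such that $|z_\ell|/\ell$ is bounded uniformly in $\ell$ and $n$. We put
\begin{align*}
 \nabla^\ell_i=\ell^{-1}D_{\ell e_i},\qquad T=(1-\ell^2\Delta)^{-1}.
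\end{align*}

The first part of the next lemma expresses a classical principle: a function with square integrable gradient is almost affine on most scales (compare \cite{Dor85}).

\begin{lemma}\label{lem:fourier}
\begin{enumerate}
\item Let $\Phi$ be independent of $\ell$ with $\|\nabla\Phi\|\le C$. For all shifts $z,z'$,
\begin{align*}
 \ell^{-1}D_zD_{z'}\Phi\approx0,\qquad\ell^{-1}D_z\Phi\approx\sum_i\frac{z_i}\ell\nabla_i^\ell\Phi,\qquad T\nabla_i\Phi\approx\nabla_i^\ell\Phi .
\end{align*}
\item Let families $F^z$, $z\in\Z^d$, satisfy $\|F^z_\ell\|\le C(1+|z|/\ell)$, and suppose that $(F_\ell^{z_\ell})\approx0$ for every shift. Then $\sum_z\chi_\ell(z)|F^z|\approx0$. The same holds for $\chi_\ell*\chi_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each case the difference of the two sides is a Fourier multiplier applied to $\Phi$. At frequency $k\in[-\pi,\pi]^d$ its symbol is bounded by $C\min(\ell|k|^2,1/\ell)$. The sum of the squares of these bounds over dyadic $\ell$ is at most $C|k|^2$. By Plancherel's theorem, the relevant average is $O(1/n)$.

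(2) By \eqref{eq:kernel}, for each $\Lambda\ge1$ the norm at scale $\ell$ is at most $C\max_{|z|\le\Lambda\ell}\|F^z_\ell\|+C/\Lambda$. The maximisers form a shift. Let $n\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

Set $\brho=\rho\wedge32B$ and $u=(\sum_jv_j^2)^{1/2}$. For a smooth function $A$ on $[0,\infty)$ we write $A$ for $A(\brho)$, and allow constants to depend on $A$. This convention applies in particular to $M$, $H$, $\gamma$, $\beta$ and their derivatives. Note that $b:=\beta(\rho)=\beta(\brho)$ and $\beta'(\rho)=\beta'(\brho)$.

We claim that, for all $z\in\Z^d$,
\begin{align}\label{eq:H1}
 \|D_z(Av_j)\|+\|D_z(Au)\|+\|u\,D_z\brho\|\le C|z| .
\end{align}
First, $|D_e\brho(x)|\le C\omega_x/\sqrt{r_x}$. Indeed, at a rough site $\omega_x/\sqrt{r_x}\ge\frac14$, while at a tame site $D_e\brho(x)\ne0$ forces $r_x\le C$. Since $u(x)^2\le Cr_xw(x)$, Lemma \ref{lem:B} yields $\|uD_e\brho\|\le C$. It also yields $\|D_ev_j\|\le C$, and hence $\|D_eu\|\le C$. The product rule and telescoping now bound the first two terms in \eqref{eq:H1}. For the third, write $uD_z\brho=D_z(\brho u)-\brho(\cdot+z)D_zu$.

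We have no bound on $\nabla\brho$ itself, because the density is arbitrary where $v$ vanishes. The next lemma provides what is needed for a chain rule nonetheless.

\begin{lemma}\label{lem:key}
For all shifts $z,z'$ we have $\ell^{-1}(D_z\brho)^2\,u(\cdot+z')\approx0$.
\end{lemma}

\begin{proof}
Let $\square=D_z+D_{-z}=-D_zD_{-z}$. Then
\begin{align*}
 (D_z\brho)^2u(\cdot+z)+(D_{-z}\brho)^2u(\cdot-z)=\square(\brho^2u)-2\brho\,\square(\brho u)+\brho^2\,\square u .
\end{align*}
After division by $\ell$, the right-hand side is $\approx0$ by \eqref{eq:H1} and Lemma \ref{lem:fourier}(1). Both terms on the left are non-negative. Translating the second one by $z$ proves the claim for $z'=0$. The general case follows from $D_z\brho=(D_{z-z'}\brho-D_{-z'}\brho)(\cdot+z')$.
\end{proof}

Let $\sS$ be the linear span of the families $A_1\nabla_i^\ell(A_2v_j)$ with $A_1,A_2$ smooth. By \eqref{eq:H1}, each $F\in\sS$ satisfies $\|F_\ell\|\le C$. The matrices
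\begin{align*}
 X_{ij}=\nabla_i^\ell v_j,\qquad Y_{ij}=\nabla_i^\ell(\brho v_j)-\brho\,\nabla_i^\ell v_j
\end{align*}
have entries in $\sS$. They play the roles of $D^2\psi$ and $\nabla\rho\otimes\nabla\psi$. For functions that do not depend on $\ell$, we write $\Phi\sim\Phi'$ if $\|\Phi-\Phi'\|\le C$.

\begin{lemma}\label{lem:calculus}
Let $F\in\sS$, let $z$ be a shift and let $A$ be smooth.
\begin{enumerate}
\item $F\,D_z\brho\approx0$, \ $D_zF\approx0$, \ $TF\approx F$ \ and \ $\ell\nabla TF\approx0$.
\item $\ell^{-1}v_jD_zA\approx A'\sum_i\frac{z_i}\ell Y_{ij}$, \ $\nabla_i^\ell(Av_j)\approx AX_{ij}+A'Y_{ij}$ \ and \ $X_{ij}\approx X_{ji}$.
\item If $\Phi\sim Av_j$, then $[F\,\nabla_i\Phi]=[F(AX_{ij}+A'Y_{ij})]+o(1)$.
\item Let $\sigma$ and $V$ be the families given by Lemma \ref{lem:MY} for $b=\beta(\rho)$. Then $(\sigma-b)F\approx0$ and $\beta'v_j\nabla_iV\approx\gamma Y_{ij}$.
\end{enumerate}
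\end{lemma}

\begin{proof}
(1) We may assume that $F=A_1\nabla_i^\ell(A_2v_j)$. For $\lambda>0$,
\begin{align*}
 |F\,D_z\brho|\le\lambda|F|+C\lambda^{-1}\ell^{-1}(D_z\brho)^2\big(u+u(\cdot+\ell e_i)\big).
\end{align*}
The first claim follows from Lemma \ref{lem:key} on letting $n\to\infty$ and then $\lambda\to0$. Next,
\begin{align*}
 D_zF=A_1(\cdot+z)D_z\nabla_i^\ell(A_2v_j)+(D_zA_1)\nabla_i^\ell(A_2v_j)\approx0
\end{align*}
by Lemma \ref{lem:fourier}(1) and the first claim. Then $TF-F=\sum_zG_1(z)D_zF\approx0$ by Lemma \ref{lem:fourier}(2). The last claim follows from $\ell^2\|\nabla TF\|^2=\langle TF,F-TF\rangle$.

(2) We have $v_jD_z\brho=D_z(\brho v_j)-\brho(\cdot+z)D_zv_j$. By Lemma \ref{lem:fourier}(1) and part (1), this gives $\ell^{-1}v_jD_z\brho\approx\sum_i\frac{z_i}\ell Y_{ij}$. The first claim follows from $|D_zA-A'D_z\brho|\le C(D_z\brho)^2$ and Lemma \ref{lem:key}. For the second, write $\nabla_i^\ell(Av_j)=A(\cdot+\ell e_i)X_{ij}+\ell^{-1}v_jD_{\ell e_i}A$. For the third, note that $X_{ij}\approx T\nabla_i\nabla_j\psi$.

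(3) We have $\|\nabla_i\Phi\|\le C$, and $T\nabla_i$ has operator norm at most $C/\ell$. Hence, up to errors $o(1)$,
\begin{align*}
 [F\,\nabla_i\Phi]=[TF\,\nabla_i\Phi]=[F\,T\nabla_i(Av_j)]=[F\,\nabla_i^\ell(Av_j)] .
\end{align*}
Now apply (2).

(4) The first claim follows from Lemma \ref{lem:MY}(2) with $r=b(x)$, part (1) and Lemma \ref{lem:fourier}(2). For the second, Lemma \ref{lem:MY}(3) and \eqref{eq:moment} give
\begin{align*}
 \big|v_j\nabla_iV-f''(b)\beta'Y_{ij}\big|\le C\sum_z\chi_\ell(z)\Big|\frac{v_jD_zb}\ell-\beta'\sum_k\frac{z_k}\ell Y_{kj}\Big|+C\sum_z(\chi_\ell*\chi_\ell)(z)\frac{u\,(D_z\brho)^2}\ell .
\end{align*}
Lemma \ref{lem:fourier}(2) applies to both sums, by \eqref{eq:H1}, part (2) and Lemma \ref{lem:key}.
\end{proof}

\subsection{The Hessian of the multiscale entropy}

\begin{proof}[Proof of Proposition \ref{prop:hessian}]
Along \eqref{eq:geod} we have $\dot b=\beta'\xi$ and $\ddot b=\beta''\xi^2+\beta'\ddot\rho$. By Lemma \ref{lem:MY}(1), for any family $W$,
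\begin{align}\label{eq:split}
 \Hess\cG_n\ \ge\ [V\ddot b]+\Big[2W\dot b-\frac{W^2}{f''(\sigma)}-\ell^2|\nabla W|^2\Big].
\end{align}
We write $\bar\theta_e,\bar a_e,\bar\xi,\bar Z_i$ for the quantities of Section \ref{sec:prelim} computed from $(\brho,\psi)$, and put
\begin{align*}
 \Xi=M\tr X+M'\tr Y\in\sS .
\end{align*}

\emph{Step 1: removal of large densities.} Summation by parts in \eqref{eq:Z} gives
\begin{align*}
 \langle V,\ddot b\rangle=\langle V,\beta''\xi^2\rangle-\sum_i\big\langle V(\cdot+e_i)\nabla_i\beta',Z_i\big\rangle-\sum_i\langle\beta'\nabla_iV,Z_i\rangle .
\end{align*}
By \eqref{eq:beta}, Lemma \ref{lem:local}(1),(2) and Lemma \ref{lem:B}, the first two terms are bounded in absolute value by $C_\alpha\eta L$.

Let $y=x+e_i$. If $\beta'(\rho(x))\ne0$ and both $x$ and $y$ are tame, then all densities entering $Z_i(x)$ are at most $32B$, so $Z_i(x)=\bar Z_i(x)$. If $x$ or $y$ is rough, then $|Z_i(x)|+|\bar Z_i(x)|\le C(E_x+E_y)$ by Lemma \ref{lem:local}(3). Hence $\sum_x|\beta'(Z_i-\bar Z_i)|\le C$. Since $|\nabla_iV|\le C/\ell$, we get
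\begin{align}\label{eq:step1}
 [V\ddot b]\ge-\sum_i[\beta'\nabla_iV\,\bar Z_i]-C_\alpha\eta L-o(1).
\end{align}

\emph{Step 2: the acceleration term.} By \eqref{eq:H1}, the class modulo $\sim$ of $v_j$ times a smooth function of finitely many translates of $\brho$ is unchanged when any of these factors is translated by a fixed lattice vector. Thus, for $e=\pm e_j$,
\begin{align*}
 v_e\sim\pm v_j,\qquad\bar a_ev_e\sim\pm\tfrac12M'v_j,\qquad\bar\theta_jv_j\sim Mv_j .
\end{align*}
In particular, both $\bar\xi$ and $\bar\xi(\cdot+e_i)$ have the form $-\sum_j\nabla_j\Phi_j$ with $\Phi_j\sim Mv_j$. By the product rule,
\begin{align}\label{eq:Zbar}
 \bar Z_i=-\big(\bar a_{e_i}\bar\xi+(\bar a_{-e_i}\bar\xi)(\cdot+e_i)\big)v_i+\tfrac12\bar\theta_i\sum_e\Big(\bar a_ev_e\nabla_iv_e+v_e(\cdot+e_i)\nabla_i(\bar a_ev_e)\Big).
\end{align}
This is a finite sum of terms $\Phi\,\nabla_j\Phi'$ with $\Phi\sim A_1v_k$ and $\Phi'\sim A_2v_l$. For such a term, $|\nabla_iV|\le C/\ell$ and Lemma \ref{lem:calculus}(4) give $\beta'\Phi\nabla_iV\approx\gamma A_1Y_{ik}$. Lemma \ref{lem:calculus}(3) then yields
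\begin{align*}
 [\beta'\nabla_iV\,\Phi\,\nabla_j\Phi']=\big[\gamma A_1Y_{ik}(A_2X_{jl}+A_2'Y_{jl})\big]+o(1).
\end{align*}
The first part of \eqref{eq:Zbar} therefore contributes $\gamma M'Y_{ii}\,\Xi$. The second contributes $\frac12\gamma M\sum_jY_{ij}(2M'X_{ij}+M''Y_{ij})$. Writing $X:Y=\sum_{i,j}X_{ij}Y_{ij}$, we obtain
\begin{align}\label{eq:step2}
 \sum_i[\beta'\nabla_iV\,\bar Z_i]=\Big[\gamma\Big(M'\,\Xi\tr Y+MM'\,X:Y+\tfrac12MM''|Y|^2\Big)\Big]+o(1).
\end{align}

\emph{Step 3: the quadratic term.} Take $W=TW_0$ with $W_0=-f''(b)\beta'\,\Xi\in\sS$. By Lemma \ref{lem:calculus}(1),(4), we have $W\approx W_0$ and
\begin{align*}
 [\ell^2|\nabla W|^2]=o(1),\qquad[W^2/f''(\sigma)]=[\gamma\,\Xi^2]+o(1).
\end{align*}
The norms of $\beta'\xi$ and $\bar\xi$ are bounded, by Lemma \ref{lem:local}(1) and Step 2. The functions $\beta'\xi$ and $\beta'\bar\xi$ differ only where $\max_e|D_e\brho|\ge1$, and $W_0D_e\brho\approx0$. So $[W\dot b]=[W_0\beta'\bar\xi]+o(1)$, which equals $[\gamma\,\Xi^2]+o(1)$ by Lemma \ref{lem:calculus}(3). The last bracket in \eqref{eq:split} is thus $[\gamma\,\Xi^2]+o(1)$.

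We combine this with \eqref{eq:step1} and \eqref{eq:step2}, and use $M''<0$ and $H'=\gamma MM'$. This gives
\begin{align}\label{eq:step3}
 \Hess\cG_n\ge\big[\gamma M^2(\tr X)^2+H'(\tr X\tr Y-X:Y)\big]-C_\alpha\eta L-o(1).
\end{align}

\emph{Step 4: McCann's condition.} We now follow the continuous computation of \cite{CLSS10}. The adjoint of $\nabla_i^\ell$ is $F\mapsto-\nabla_i^\ell F(\cdot-\ell e_i)$, and all these operators commute. Since $D_zF\approx0$ for $F\in\sS$,
\begin{align*}
 [\nabla_i^\ell(Hv_i)\,\nabla_j^\ell v_j]=[\nabla_j^\ell(Hv_i)\,\nabla_i^\ell v_j]+o(1).
\end{align*}
Summing over $i,j$ and using Lemma \ref{lem:calculus}(2), we find
\begin{align*}
 \big[H'(\tr X\tr Y-X:Y)\big]=\big[H\big(|X|^2-(\tr X)^2\big)\big]+o(1).
\end{align*}
Now $H\ge0$ and $|X|^2\ge\frac1d(\tr X)^2$. By the hypothesis, \eqref{eq:step3} becomes
\begin{align*}
 \Hess\cG_n\ge-\eps\,[M(\tr X)^2]-C_\alpha\eta L-o(1).
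\end{align*}
Finally, by Lemma \ref{lem:calculus}(3),(1) and $\bar\theta_i\le\theta_i$,
\begin{align*}
 [MX_{ii}^2]=\big[(M\bar\theta_i)^{1/2}X_{ii}\nabla_iv_i\big]+o(1)\le\tfrac12[MX_{ii}^2]+\tfrac12\langle\theta_i,(\nabla_iv_i)^2\rangle+o(1).
\end{align*}
Lemma \ref{lem:B} now gives $[M(\tr X)^2]\le d\sum_i[MX_{ii}^2]\le2d+o(1)$. As the sequence $(N_n,\rho_n,\psi_n)$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Consequences of the Hessian bound}\label{sec:conseq}

Geodesics may touch the boundary of the simplex. We therefore pass from the Hessian to convexity by the Eulerian argument of Daneri and Savar\'e \cite{DS08}.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Take $\alpha_0=c$ from Lemma \ref{lem:mccann} with $\eps=\delta/(8d)$. Given $\alpha\le\alpha_0$, choose $\eta_0\le c$ with $(1+C_\alpha)\eta_0L\le\delta/4$. Both $\Hess\cG_n$ and $\cB$ are quadratic in $\nabla\psi$, and by Lemma \ref{lem:B} $\cB$ vanishes only if $\nabla\psi=0$. Hence Proposition \ref{prop:hessian} provides $n_0$ such that
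\begin{align*}
 \Hess\cE\ge\tfrac\delta4\,\cB\ge0\qquad\text{for all }n\ge n_0\text{ and }N\ge3 .
\end{align*}
By continuity this holds on the closed simplex. After increasing $n_0$, Proposition \ref{prop:positive} shows that the flow $S_t$ preserves $\cP(\TN)$.

Let $(\nu^s)_{s\in[0,1]}$ be a smooth curve in $\cP(\TN)$ from $\nu$ to $\rho$, and put $\nu^s_t=S_{st}\nu^s$. Since $\partial_t\nu^s_t=-s\grad\cE(\nu^s_t)$, we have in the Riemannian norm
\begin{align*}
 \tfrac12\partial_t|\partial_s\nu^s_t|^2+\partial_s\cE(\nu^s_t)=-s\Hess\cE(\partial_s\nu^s_t,\partial_s\nu^s_t)\le0 .
\end{align*}
Integrate in $s$ and $t$, use that $\cE$ decreases along the flow, and minimise over the curve. This proves \eqref{eq:EVI}. The same computation for $S_t\nu^s$ shows that $S_t$ is a contraction.

Let $(\rho_s)_{s\in[0,1]}$ be any constant speed geodesic. By the triangle inequality, $\rho_s$ minimises $(1-s)\cW(\cdot,\rho_0)^2+s\cW(\cdot,\rho_1)^2$. So \eqref{eq:EVI} with $\rho=\rho_s$ and $\nu=\rho_0,\rho_1$ gives $\cE(S_t\rho_s)\le(1-s)\cE(\rho_0)+s\cE(\rho_1)$ for $t>0$. Let $t\to0$.
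\end{proof}

\subsection{On-site entropies}\label{sec:onsite}

\begin{proof}[Proof of Proposition \ref{prop:onsite}]
We first consider $\theta$ and $f$ themselves. Put $J(r,s)=\theta(r,s)(f'(s)-f'(r))$ and $J_i=J(\rho,\rho(\cdot+e_i))$. The first derivative of $\sum_xf(\rho(x))$ along \eqref{eq:geod} is $\sum_i\langle J_i,v_i\rangle$. Its Hessian is therefore
\begin{align}\label{eq:onsite}
 \sum_{x,i}\big(\dot J_i\,v_i+J_i\,\nabla_i\dot\psi\big)(x).
\end{align}

We compute the mean per site of \eqref{eq:onsite} for a periodic pattern on $\Z^d$. Let $\psi(x)=x_1$ and $\rho(x)=\exp g_k(x_1/\Lambda)$, where $k\in\{0,1\}$ is the parity of $x_2$, the functions $g_0,g_1$ are smooth and $1$-periodic, and $\Lambda$ is a large integer. Let $q(t)=\partial_1\theta(1,e^t)$, so that $q'(0)\ne0$. Differentiating Euler's identity $\theta(1,e^t)=q(t)+e^tq(-t)$ gives $q'(t)=e^tq'(-t)$, and hence $q''(0)=\frac12q'(0)$. Therefore
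\begin{align*}
 \dot\psi=-q(0)-\frac{q'(0)}{2\Lambda^2}\Big(g_k''+\tfrac12g_k'^2\Big)+O(\Lambda^{-3}),\qquad\xi=O(\Lambda^{-1}).
\end{align*}
As $J$ is antisymmetric, $\partial_1\partial_2J(r,r)=0$. So the coefficient of $\xi(x)$ in $\sum\dot J_1$ is
\begin{align*}
 \partial_1J(\rho(x),\rho(x+e_1))-\partial_1J(\rho(x),\rho(x-e_1))=O(\Lambda^{-2}).
\end{align*}
Thus the direction $i=1$ contributes $O(\Lambda^{-3})$ per site, and the directions $i\ge3$ contribute nothing. The mean of \eqref{eq:onsite} is
\begin{align*}
 -\frac{q'(0)}{2\Lambda^2}\,I+O(\Lambda^{-3}),\qquad I=\int_0^1J(e^{g_0},e^{g_1})\Big(g_1''-g_0''+\tfrac12g_1'^2-\tfrac12g_0'^2\Big)\dd t .
\end{align*}
Take $g_0=g$ and $g_1=(1+\eps)g+\lambda$, and write $r=e^g$, $s=e^{g+\lambda}$. Integration by parts and the homogeneity of $\theta$ give
\begin{align*}
 I=\eps\int_0^1J(r,s)(g''+g'^2)\dd t+O(\eps^2)=-\eps\int_0^1g'^2\,\theta(r,s)\big(sf''(s)-rf''(r)\big)\dd t+O(\eps^2).
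\end{align*}
By assumption there are $\lambda\in\R$ and a non-constant $g$ for which $sf''(s)-rf''(r)$ never vanishes. With $\eps$ small and of the appropriate sign, and then $\Lambda$ large, the mean is negative.

On $\TN$ take $\psi(x)=\min(x_1,N-x_1)$. Let $\rho$ be this pattern on a cube inside $\{0<x_1<N/2\}$ whose side is a small fixed multiple of $N$. Elsewhere let $\rho$ be the constant in $[\frac12,2]$ that makes it a probability density. The summands in \eqref{eq:onsite} vanish where $\rho$ is locally constant and $\psi$ is locally affine, and the interfaces contribute $O(N^{d-1})$. So the Hessian is at most $-cN^d$, while $\sum_i\langle\theta_i,v_i^2\rangle\le CN^d$. Passing to $\theta_N$ and $f_N$ changes both quantities by $o(N^d)$. Restoring the jump rate $N^2$ multiplies their ratio by $N^2$.
\end{proof}

\section{Gromov--Hausdorff convergence and the continuum limit}

We return to the normalisation of the introduction. Let $\Pi$ denote averaging over the cells of the grid. Let $P_t$ and $\mathsf H_t$ be the heat semigroups on $\TN$ and $\T^d$.

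\subsection{Convergence of the metrics}

We adapt the argument of Gigli and Maas \cite{GM13} to weights that depend on $N$.

\begin{proposition}\label{prop:GH}
If $\alpha_N\to0$, then $\cW_N=\cW_{N,\alpha_N}$ satisfies Theorem \ref{thm:main}(1).
\end{proposition}

\begin{proof}
Among fluxes with a given divergence, those of gradient form have the least action. Hence
\begin{align}\label{eq:flux}
 \cW_N(\rho_0,\rho_1)^2=\inf\Big\{\int_0^1\sum_{x,i}\frac{J_i(x)^2}{\hat\rho(x,x+e_i)}\pi(x)\dd s\ :\ \partial_s\rho+N\sum_i\big(J_i-J_i(\cdot-e_i)\big)=0\Big\}.
\end{align}
The Fourier series of the heat kernels show that $P_t\rho\le Ct^{-d/2}$ for $t\le1$. They also show that $\sup_\rho\|P_t\rho-\mathsf H_t\rho\|_\infty\to0$ for fixed $t>0$.

Fix $t\in(0,1]$. Below, $o(1)$ refers to $N\to\infty$ and is uniform in the measures. The densities $\mathsf H_t\mu$ are bounded below and bounded in $C^1$. Since $M(r\wedge s)\le\vartheta_\alpha(r,s)\le M(r\vee s)$, every density $\nu$ of the form $P_t\rho$ or $\Pi\mathsf H_t\mu$ satisfies
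\begin{align}\label{eq:almost}
 \hat\nu(x,x+e)=(1+o(1))\,\nu(x).
\end{align}

\emph{Lower bound.} Apply $P_t$ to a competitor $(\rho,J)$ in \eqref{eq:flux}. The integrand is jointly convex, so the action does not increase. Regard $P_tJ$ as the normal flux through the faces of the cells, and interpolate its $i$-th component linearly in $x_i$ within each cell. This gives a solution of the continuity equation on $\T^d$. The Benamou--Brenier formula and \eqref{eq:almost} yield $W_2(P_t\rho_0,P_t\rho_1)\le(1+o(1))\cW_N(\rho_0,\rho_1)$. Since $W_2$ is bounded and $W_2(\mathsf H_t\mu,\mu)\le C\sqrt t$, we conclude that $W_2\le\cW_N+C\sqrt t+o(1)$.

\emph{Upper bound.} Apply $\mathsf H_t$ to a $W_2$-geodesic from $\rho_0$ to $\rho_1$ and to its momentum field. This does not increase the action, and the new momentum is bounded in $C^1$. Averaging the density over cells and the normal momentum over faces gives a competitor in \eqref{eq:flux}. By \eqref{eq:almost},
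\begin{align*}
 \cW_N(\Pi\mathsf H_t\rho_0,\Pi\mathsf H_t\rho_1)\le W_2(\rho_0,\rho_1)+o(1).
\end{align*}
Linear interpolation and the Poincar\'e inequality give $\cW_N(P_t\rho,\Pi\mathsf H_t\rho)\le C_t\|P_t\rho-\Pi\mathsf H_t\rho\|_{\sH^{-1}}=o(1)$.

It remains to compare $\rho$ with $P_t\rho$. We have $h(r)\le1+r^{1+\alpha}\log_+r$. For $\alpha\le1/(2d)$ and $s\le1$ this gives $\cH_\alpha(P_s\rho)\le Cs^{-1/2}$. As $P_s$ is the gradient flow of $\cH_\alpha\ge0$,
\begin{align*}
 \cW_N(P_s\rho,P_{2s}\rho)^2\le s\,\cH_\alpha(P_s\rho)\le C\sqrt s .
\end{align*}
Summing over $s=2^{-k}t$ gives $\cW_N(\rho,P_t\rho)\le Ct^{1/4}$, with $C=C(d)$. Hence $\cW_N\le W_2+Ct^{1/4}+o(1)$.

Now let $N\to\infty$ and then $t\to0$. Gromov--Hausdorff convergence follows because $W_2(\mu,\Pi\mu)\le\sqrt d/N$.
\end{proof}

\subsection{Convergence of the energies and of the flows}

\begin{proposition}\label{prop:Gamma}
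Let $f\in\DC$. Define $\cE_N$ by \eqref{eq:E} with regular functions $f_N$ and parameters $\delta_N,\alpha_N,\eta_N,n_N$. Put $L_N=\sup|f_N'|$. Suppose that $f_N\to f$ locally uniformly and that
\begin{align}\label{eq:parameters}
 \delta_N\to0,\qquad\frac{1+L_N}{\delta_N\log(1/\eta_N)}\to0,\qquad\frac{2^{n_N}}N\to0 ,
\end{align}
with $\eta_N<1$. Then $\cE_N$ $\Gamma$-converges to $\cF$ for weak convergence in $\cP(\T^d)$.
\end{proposition}

\begin{proof}
Let $f^*(s)=\sup_{r\ge0}(rs-f(r))$. We use the dual formula
\begin{align*}
 \cF(\mu)=\sup\Big\{\int g\dd\mu-\int f^*(g)\dd x\ :\ g\in C^\infty(\T^d),\ \max g<f'(\infty)\Big\};
\end{align*}
see \cite[Chapter 29]{Vil09}.

Let $\rho^N\to\mu$ with $\cE_N(\rho^N)\le C$ along a subsequence. Since $\cG_{n_N}\ge-L_N$, we have $\cH_{\alpha_N}(\rho^N)\le(C+L_N)/\delta_N$. From $h''\ge1/(1+r)$ we get $h(r)\ge\frac12r\log r$ for large $r$, uniformly in $\alpha$. By \eqref{eq:parameters}, the mass of $\rho^N$ on $\{\rho^N>1/\eta_N\}$ tends to $0$. Hence $\beta_N(\rho^N)\to\mu$ weakly.

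Take $g$ as above and restrict it to the grid. Young's inequality in \eqref{eq:MY} gives
\begin{align*}
 \cE_N(\rho^N)\ge\langle\beta_N(\rho^N),g\rangle_\pi-\sum_xf_N^*(g(x))\pi(x)-C_g\,4^{n_N}N^{-2}.
\end{align*}
By convexity and $\max g<f'(\infty)$, the suprema defining $f_N^*(g)$ are attained in a fixed bounded interval for large $N$. So $f_N^*(g)\to f^*(g)$ uniformly. It follows that $\liminf\cE_N(\rho^N)\ge\cF(\mu)$.

If $\mu$ has a smooth density, then $\beta_N(\Pi\mu)=\Pi\mu$ for large $N$, and $\cH_{\alpha_N}(\Pi\mu)$ is bounded. Taking $\sigma=b$ in \eqref{eq:MY} gives $\limsup\cE_N(\Pi\mu)\le\cF(\mu)$. For general $\mu$ we use $\cF(\mathsf H_t\mu)\le\cF(\mu)$ and a diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dense} there is a sequence $f^{(1)},f^{(2)},\dots$ of regular functions that is dense in $\DC$. For each $k$ put $\delta=1/k$. Choose successively $\alpha\le1/k$, an $\eta$-cutoff and $n=n(k)$ such that Theorem \ref{thm:convex} applies to each of $f^{(1)},\dots,f^{(k)}$, and such that
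\begin{align*}
 \log(1/\eta)\ge k^2\big(1+\max_{i\le k}\sup|(f^{(i)})'|\big).
\end{align*}
Let $k(N)\to\infty$ so slowly that $2^{n(k(N))}/N\to0$, and use the parameters of stage $k(N)$ on $\TN$. This defines $\alpha_N$ independently of $f$, and (1) follows from Proposition \ref{prop:GH}.

Given $f\in\DC$, choose $i(N)\le k(N)$ such that $f_N=f^{(i(N))}$ converges to $f$. Then (2) and the contraction property follow from Theorem \ref{thm:convex} and Proposition \ref{prop:Gamma}.

It remains to identify the limit of the flows. The Wasserstein gradient flow of $\cF$ from $\mu$ is the continuous curve with $\mu_0=\mu$ that satisfies
\begin{align}\label{eq:EVI-limit}
 \tfrac12W_2(\mu_t,\nu)^2-\tfrac12W_2(\mu_s,\nu)^2\le(t-s)\big(\cF(\nu)-\cF(\mu_t)\big)
\end{align}
for all $0\le s<t$ and all $\nu$ of finite energy. The distance between two such curves is non-increasing, so there is at most one for each $\mu$; see \cite{AGS08} and \cite[Proposition 3.1]{DS08}.

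Suppose first that $\cF(\mu)<\infty$ and that $\rho^N$ is a recovery sequence for $\mu$. By compactness and $\Gamma$-convergence, $\inf\cE_N$ is bounded below uniformly in $N$. Then \eqref{eq:EVI} with $\rho=\nu=S^N_s\rho^N$ gives $\cW_N(S^N_t\rho^N,S_s^N\rho^N)^2\le C|t-s|$. By (1) and the Arzel\`a--Ascoli argument, every subsequence of these curves has a further subsequence that converges locally uniformly to a continuous curve. Insert a recovery sequence for $\nu$ in \eqref{eq:EVI} and pass to the limit. This shows that the limit satisfies \eqref{eq:EVI-limit}, so the whole sequence converges.

Measures of finite energy are dense in $\cP(\T^d)$. The statement for arbitrary $\rho^N\to\mu$ therefore follows from (1) and the contractivity of both flows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

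\bibitem{BCMO16} J.-D.~Benamou, G.~Carlier, Q.~M\'erigot and \'E.~Oudet, Discretization of functionals involving the Monge--Amp\`ere operator, \emph{Numer. Math.} 134 (2016).

\bibitem{CCP19} J.~A.~Carrillo, K.~Craig and F.~S.~Patacchini, A blob method for diffusion, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{CJS19} J.~A.~Carrillo, A.~J\"ungel and M.~C.~Santos, Displacement convexity for the entropy in semi-discrete non-linear Fokker--Planck equations, \emph{European J. Appl. Math.} 30 (2019).

\bibitem{CLSS10} J.~A.~Carrillo, S.~Lisini, G.~Savar\'e and D.~Slep\v cev, Nonlinear mobility continuity equations and generalized displacement convexity, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{CHLZ12} S.-N.~Chow, W.~Huang, Y.~Li and H.~Zhou, Fokker--Planck equations for a free energy functional or Markov process on a graph, \emph{Arch. Ration. Mech. Anal.} 203 (2012).

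\bibitem{DS08} S.~Daneri and G.~Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 40 (2008).

\bibitem{DJK25} N.~David, M.~Jacobs and I.~Kim, On the singular limit of Brinkman's law to Darcy's law, arXiv:2503.18870.

\bibitem{Dor85} J.~R.~Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985).

\bibitem{EM12} M.~Erbar and J.~Maas, Ricci curvature of finite Markov chains via convexity of the entropy, \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{EM14} M.~Erbar and J.~Maas, Gradient flow structures for discrete porous medium equations, \emph{Discrete Contin. Dyn. Syst.} 34 (2014); arXiv:1212.1129.

\bibitem{GM13} N.~Gigli and J.~Maas, Gromov--Hausdorff convergence of discrete transportation metrics, \emph{SIAM J. Math. Anal.} 45 (2013).

\bibitem{JMO17} O.~Junge, D.~Matthes and H.~Osberger, A fully discrete variational scheme for solving nonlinear Fokker--Planck equations in higher space dimensions, arXiv:1509.07721.

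\bibitem{Ma11} J.~Maas, Gradient flows of the entropy for finite Markov chains, \emph{J. Funct. Anal.} 261 (2011).

\bibitem{MO14} D.~Matthes and H.~Osberger, Convergence of a variational Lagrangian scheme for a nonlinear drift diffusion equation, \emph{ESAIM Math. Model. Numer. Anal.} 48 (2014).

\bibitem{MRS25} D.~Matthes, E.-M.~Rott and A.~Schlichting, Diffusive transport on the real line: semi-contractive gradient flows and their discretization, arXiv:2501.14527.

\bibitem{McC97} R.~J.~McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).

\bibitem{Mie11} A.~Mielke, A gradient structure for reaction-diffusion systems and for energy-drift-diffusion systems, \emph{Nonlinearity} 24 (2011).

\bibitem{Mie13} A.~Mielke, Geodesic convexity of the relative entropy in reversible Markov chains, \emph{Calc. Var. Partial Differential Equations} 48 (2013).

\bibitem{O01} F.~Otto, The geometry of dissipative evolution equations: the porous medium equation, \emph{Comm. Partial Differential Equations} 26 (2001).

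\bibitem{Vil09} C.~Villani, \emph{Optimal transport. Old and new}, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
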